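# A short proof of the sharp connectivity lower bound for the vacant set of random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goswami, Rodriguez and Shulzhenko proved a sharp lower bound on the truncated two-point function of the vacant set of random interlacements. We give a short proof of their theorem, for all levels $u>0$ and all dimensions $d\ge3$. It uses no soft local times, no potential theory of cylinders and no finite-energy surgery. The main tool is an inequality between tilted and ordinary interlacements that holds for every local event, monotone or not.

## 1. Introduction

Let $\mathcal V^u\subset\mathbb Z^d$, $d\ge 3$, be the vacant set of random interlacements at level $u$, and let $u_*\in(0,\infty)$ be its percolation threshold [Sz, SS]. Write $|\cdot|$ for the Euclidean norm, and put
$$\tau_u^{\rm tr}(x)=\mathbb P[\text{the cluster of }0\text{ in }\mathcal V^u\text{ is finite and contains }x].$$

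**Theorem.** *Let $u>0$.*

*(a) If $d=3$, then*
$$\liminf_{|x|\to\infty}\frac{\log|x|}{|x|}\log\tau^{\rm tr}_u(x)\ \ge\ -\frac\pi3\big(\sqrt u-\sqrt{u_*}\big)^2 .$$

*(b) If $d\ge4$, there is $C=C(u,d)<\infty$ such that $\log\tau_u^{\rm tr}(x)\ge -C|x|$ for all $x\neq0$.*

The point $x=0$ has to be excluded in (b), since $\tau_u^{\rm tr}(0)<1$.

**Previous work.** The theorem is due to Goswami, Rodriguez and Shulzhenko [GRS1, Theorem 1.1]. To our knowledge, theirs is the only previous proof. They proved matching upper bounds for $u\ne u_*$ in [GRS2, Theorem 1.4]. Earlier subcritical upper bounds are in [PT, Pr].

The strategy of [GRS1] is to tilt the interlacement so that it is slightly supercritical near the segment $[0,x]$ and slightly subcritical in a shell around it. The tilting method comes from Li and Sznitman [LS], and the strategy has a precursor for the Gaussian free field in [GRSe]. We keep this strategy. Like [GRS1], we take the sharpness of the phase transition [DGRST1] as an input.

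**What is new.** The contribution is the proof. Each of the three main technical parts of [GRS1] is replaced by a short argument.

1. *Local comparison.* Sections 6 and 7 of [GRS1] couple tilted and ordinary interlacements at several levels, using soft local times. This requires comparisons of entrance laws, capacities, equilibrium measures and excursion counts. We prove instead that a local event has tilted probability at most twice the square root of its ordinary probability (Lemma 2).

2. *Cost of the tilt.* The tilt in [GRS1] is harmonic. Bounding its cost requires hitting estimates and capacity asymptotics for oblique cylinders (Sections 2 and 5 there). We use an explicit logarithmic cutoff, whose cost is bounded by a one-dimensional integral that does not depend on the direction of $x$.

3. *Endpoints.* Section 3 of [GRS1] attaches $0$ and $x$ to the cluster using the sprinkled finite-energy theorem of [DGRST2]. For this it needs an auxiliary lower bound for events involving several levels. We use neither result: we just delete the trajectories that pass near $0$ or $x$.

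The cases $u<u_*$, $u=u_*$ and $u>u_*$ are treated together. No result of [GRS1] or [GRS2] is used.

## 2. Setting and inputs

Let $B(y,r)=y+\{-r,\dots,r\}^d$. For a box $B$, let $\partial B$ be the set of its sites that have a neighbour outside $B$.

A *profile* is a function $f:\mathbb Z^d\to(0,\infty)$ that is constant outside a finite set. Let $\bar f(y)$ be the average of $f$ over the neighbours of $y$. Define conductances by
$$a(y,z)=\frac{f(y)f(z)}{2d}\quad(y\sim z),\qquad a(y)=\sum_{z\sim y}a(y,z)=f(y)\bar f(y).$$
The *$f$-walk* $(X_n)$ jumps from $y$ to a neighbour $z$ with probability $a(y,z)/a(y)=f(z)/(2d\bar f(y))$. It is transient. Its law when started at $y$ is $P^f_y$.

The interlacement on this network [Sz, Te] is a Poisson process of doubly infinite trajectories modulo time shift. We write $\mathbb P^f$ for its law. It has the following property.

**(I)** For every finite set $K$, the trajectories that hit $K$, each followed from its first visit to $K$, form a Poisson process with intensity $\sum_{y\in K}e^f_K(y)P_y^f$, where
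$$e_K^f(y)=a(y)\,P^f_y[X_n\notin K\text{ for all }n\ge1].$$

Let $\mathcal V$ be the set of sites that no trajectory visits. If $f\equiv\sqrt v$, the $f$-walk is simple random walk, with law $P_y$, and $\mathcal V$ is distributed as $\mathcal V^v$. In this case we write $\mathbb P_v$ for $\mathbb P^f$.

From here to the end of Section 4, $d=3$. The percolation input is [DGRST1, Theorem 1.2]. It gives $\gamma\in(0,1]$ such that the following hold for all $r\ge1$.

**(S1)** If $v>u_*$, then $\mathbb P_v[0\leftrightarrow\partial B(0,r)\text{ in }\mathcal V]\le C(v)e^{-r^\gamma}$.

**(S2)** Let $0<v<v'<u_*$, and couple $\mathcal V^{v'}\subset\mathcal V^v$ in the usual way. Call a site $y$ *good* if

- $\mathcal V^{v'}\cap B(y,r)$ has a cluster of diameter at least $r/5$, and
- any two clusters of $\mathcal V^{v'}\cap B(y,2r)$ of diameter at least $r/5$ are connected in $\mathcal V^v\cap B(y,4r)$.

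Then $y$ is good with probability at least $1-C(v,v')e^{-r^\gamma}$.

We also use two textbook facts about random walks on $\mathbb Z^3$. The first is the on-diagonal heat kernel bound for conductances bounded above and below [Wo, §14]. The second follows from the standard estimates for hitting a set from a distance [LL, §6.5].

**(W1)** If $\kappa^{-1}\le f\le\kappa$, then $P^f_y[X_n=z]\le C(\kappa)n^{-3/2}$ for all $y,z$ and all $n\ge1$.

**(W2)** There are $c>0$ and an integer $L\ge2$ with the following property. Let $r\ge1$ and $B=B(0,r)$, and start a simple random walk anywhere on $\partial B(0,Lr)$. It avoids $B$ forever with probability at least $1/2$. For each $z\in B$, it first enters $B$ at $z$ with probability at least $cr^{-1}P_z[X_n\notin B\text{ for all }n\ge1]$.

## 3. Two comparison lemmas

The first lemma is a discrete-time version of the entropy bound of [LS]. Let
$$\mathcal E(f)=\frac16\sum_{\text{edges }\{y,z\}}\big(f(y)-f(z)\big)^2=\sum_y f(y)\big(f(y)-\bar f(y)\big).$$

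**Lemma 1.** *Let $f$ be a profile equal to $\sqrt u$ outside a finite set. Let $E$ be an event determined by the traces that the individual trajectories leave on a finite set $K$. Then*
$$\mathbb P^f[E]\,\log\frac1{\mathbb P_u[E]}\le\mathcal E(f)+\log2 .$$

*Proof.* Enlarge $K$ so that it contains $\{f\neq\sqrt u\}$ and all neighbours of this set. For $y\in K$,
$$e^f_K(y)=\sum_{z\sim y,\ z\notin K}a(y,z)\,P_z^f[X\text{ never hits }K].$$
This involves only edges with an endpoint outside $K$, so $e_K^f=e_K^{\sqrt u}$. Hence the starting points of the walks in (I) have the same law under $\mathbb P^f$ and $\mathbb P_u$.

The likelihood ratio of these two processes of walks is therefore the product of $f(z)/\bar f(y)$ over all steps $y\to z$ of all the walks. Only steps from $K$ contribute, and under both laws there are almost surely finitely many of them.

Apply (I) to the set $\{y\}$. A walk started at $y$ makes a geometric number of visits to $y$, with mean $a(y)/e^f_{\{y\}}(y)$. So under $\mathbb P^f$ the mean total number of visits to $y$ is $a(y)$, and the mean number of steps $y\to z$ is $a(y,z)$. The relative entropy is thus
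$$H=\sum_y\sum_{z\sim y}a(y,z)\log\frac{f(z)}{\bar f(y)}=\sum_y f(y)\bar f(y)\log\frac{f(y)}{\bar f(y)}\le\mathcal E(f).$$
The second equality holds because $a(y,z)\log(f(z)/f(y))$ is antisymmetric and finitely supported. The inequality is $\log t\le t-1$.

Finally, put $p=\mathbb P^f[E]$. Jensen's inequality on $E$ and on $E^c$ gives
$$H\ge p\log\frac p{\mathbb P_u[E]}+(1-p)\log\frac{1-p}{\mathbb P_u[E^c]}\ge p\log\frac1{\mathbb P_u[E]}-\log 2.\qquad\square$$

The second lemma says that deep inside a region where $f=\sqrt v$, events that are rare at level $v$ remain rare. We bound a likelihood ratio one transition at a time and then apply the Cauchy–Schwarz inequality. Li [Li] uses a similar device to compare interlacements with a single random walk.

**Lemma 2.** *For every $\kappa\ge1$ there is $r_0$ such that the following holds. Let $r\ge r_0$, and let $f$ be a profile with $\kappa^{-1}\le f\le\kappa$ and $f=\sqrt v$ on $B(o,r^{21})$, for some site $o$. Then every event $A$ determined by $\mathcal V\cap B(o,r)$ satisfies*
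$$\mathbb P^f[A]\le2\,\mathbb P_v[A]^{1/2}.$$

*Proof.* Constants depend only on $\kappa$. Put $B=B(o,r)$. For $y,z\in B$, let $q_f(y,z)$ be the probability that the first visit to $B$ after time $0$ of the $f$-walk from $y$ is at $z$. Let $q_f(y,\infty)$ be the probability that there is no such visit. Define $q$ in the same way for simple random walk. We claim that
$$|q_f(y,z)-q(y,z)|\le\eta\,q(y,z)\quad\text{for all }y\in B,\ z\in B\cup\{\infty\},\qquad\text{where }\eta=Cr^{-4}.\tag{1}$$

If $y$ or $z$ lies in $B\setminus\partial B$, the transition can only occur in a single step, and $q_f(y,z)=q(y,z)$. So let $y\in\partial B$ and $z\in\partial B\cup\{\infty\}$.

The two walks from $y$ have the same law up to time $r^{20}$. By (W1), each of them visits $B$ after that time with probability at most $C|B|\sum_{n>r^{20}}n^{-3/2}\le Cr^{-7}$. Hence
$$|q_f(y,z)-q(y,z)|\le Cr^{-7}.$$
On the other hand, apply gambler's ruin to the coordinate normal to a face of $B$ containing $y$. It shows that simple random walk from $y$ reaches $\partial B(o,Lr)$ before returning to $B$ with probability at least $c/r$. The two parts of (W2) then give, in turn,
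$$q(y,\infty)\ge c/r\qquad\text{and}\qquad q(y,z)\ge c/r^{3}\qquad\text{for all }y,z\in\partial B.\tag{2}$$
This proves (1).

Now record each trajectory that hits $B$ as the word $w=(y_1,\dots,y_n)$ of its successive visits to $B$. These words determine $\mathcal V\cap B$. By (I) and the strong Markov property, under $\mathbb P^f$ they form a Poisson process with intensity
$$\mu_f(w)=v\,q_f(y_1,\infty)\cdot q_f(y_1,y_2)\cdots q_f(y_{n-1},y_n)\,q_f(y_n,\infty).$$
Its total mass is $|\mu_f|=v\sum_{y\in\partial B}q_f(y,\infty)$. Under $\mathbb P_v$ the intensity $\mu$ is given by the same formulas with $q$ in place of $q_f$. In particular $|\mu|\le Cr^2$.

Let $k(w)$ be the number of indices $i$ with $y_i\in\partial B$. Words of positive intensity begin in $\partial B$, so $k(w)\ge1$. At most $k(w)+1\le 2k(w)$ factors of $\mu_f(w)$ differ from those of $\mu(w)$. So (1) gives
$$\mu_f(w)\le(1+\eta)^{2k(w)}\mu(w),\qquad |\mu_f|\ge(1-\eta)|\mu| .$$

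List the words in uniformly random order. Under $\mathbb P^f$, a list $(w_1,\dots,w_m)$ has probability $e^{-|\mu_f|}\prod_i\mu_f(w_i)/m!$, and likewise under $\mathbb P_v$ with $\mu$. With $M=\sum_i k(w_i)$, we obtain
$$\mathbb P^f[A]\le e^{\eta|\mu|}\,\mathbb E_v\big[(1+\eta)^{2M}\mathbf 1_A\big]\le e^{\eta|\mu|}\,\mathbb E_v[\theta^{M}]^{1/2}\,\mathbb P_v[A]^{1/2},\tag{3}$$
where $\theta=(1+\eta)^4\le1+Cr^{-4}$.

By (2), under $\mathbb P_v$ the number of visits of each walk to $\partial B$ is stochastically dominated by a geometric variable $G\ge1$ with success probability $p=c/r$. For large $r$,
$$E[\theta^G]-1=\frac{\theta-1}{1-(1-p)\theta}\le Cr^{-3}.$$
There are Poisson$(|\mu|)$ many independent walks, so
$$\mathbb E_v[\theta^M]\le\exp\big(|\mu|(E[\theta^G]-1)\big)\le e^{C/r}.$$
Also $\eta|\mu|\le Cr^{-2}$. The lemma now follows from (3). $\square$

## 4. Proof of part (a)

Fix $u>0$ and $0<\delta<\min(1/4,\sqrt{u_*})$. Let $N=|x|$ be large. Constants may depend on $u$ and $\delta$, but not on $x$. For $y\in\mathbb R^3$, let $\rho(y)$ be the Euclidean distance from $y$ to the segment $[0,x]$. We will confine the cluster of $0$ to the finite tube
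$$T=\{y\in\mathbb Z^3:\rho(y)\le N^{4\delta}\}.$$
We use two scales, both bounded by powers of $\log N$:
$$r=\lceil(\log N)^{2/\gamma}\rceil,\qquad R=\lceil r^{4/\gamma}\rceil .$$

**Step 1: the profile and its energy.** Put $\alpha=\sqrt{u_*}-\delta$ and $\beta=\sqrt{u_*}+\delta$. Let $F$ be the continuous function with
$$F=\alpha\ \text{ on }[-\infty,\delta],\qquad F=\beta\ \text{ on }[2\delta,4\delta],\qquad F=\sqrt u\ \text{ on }[1,\infty),$$
which is affine on the two remaining intervals. Define
$$\varphi(y)=F\Big(\frac{\log\rho(y)}{\log N}\Big)\quad(y\in\mathbb R^3),\qquad f(y)=\int_{[0,1]^3}\varphi(y+\xi)\,d\xi\quad(y\in\mathbb Z^3).$$
Then $f$ is a profile equal to $\sqrt u$ outside a finite set. It satisfies $\kappa^{-1}\le f\le\kappa$ with $\kappa$ independent of $x$.

The function $\varphi$ is Lipschitz. For each coordinate vector $\mathbf e_i$,
$$f(y+\mathbf e_i)-f(y)=\int_0^1\!\int_{[0,1]^3}\partial_i\varphi(y+\xi+t\mathbf e_i)\,d\xi\,dt .$$
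Square this, apply Jensen's inequality, and sum over $y$ and $i$. The result is $\mathcal E(f)\le\frac16\int_{\mathbb R^3}|\nabla\varphi|^2$.

Off the segment we have $|\nabla\rho|=1$, and the surface $\{\rho=s\}$ has area $2\pi Ns+4\pi s^2$. Therefore
$$\mathcal E(f)\le\frac16\int_1^N\frac{F'(\log s/\log N)^2}{s^2\log^2N}\,(2\pi Ns+4\pi s^2)\,ds\le\frac\pi3\,J_\delta\,\frac N{\log N}+\frac{CN}{\log^2N},\tag{4}$$
where we substituted $t=\log s/\log N$ and set
$$J_\delta=\int_0^1F'(t)^2\,dt=4\delta+\frac{(\sqrt{u_*}+\delta-\sqrt u)^2}{1-4\delta}.$$

**Step 2: connection along the segment.** We show that
$$\mathbb P^f\big[B(0,r)\leftrightarrow B(x,r)\text{ in }\mathcal V\big]\to1\qquad\text{as }N\to\infty.\tag{5}$$

Let $n=\lceil N\rceil$. For $0\le j\le n$, let $y_j=\lfloor jx/n\rfloor$, rounding each coordinate down. Then $y_0=0$, $y_n=x$ and $B(y_{j+1},r)\subset B(y_j,2r)$. Since $\rho(y_j)\le\sqrt3$, we have $f=\alpha$ on $B(y_j,(4r)^{21})$ for large $N$.

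Put $v=\alpha^2$ and $v'=(v+u_*)/2$. Let $\mathcal W$ be an ordinary vacant set at level $v'-v$, independent of $\mathcal V$. When $\mathcal V$ is sampled from $\mathbb P_v$, the pair $(\mathcal V,\mathcal V\cap\mathcal W)$ has the law of $(\mathcal V^v,\mathcal V^{v'})$. Define good sites as in (S2), using this pair.

Now sample $\mathcal V$ from $\mathbb P^f$. For fixed $\mathcal W$, whether $y_j$ is good depends only on $\mathcal V\cap B(y_j,4r)$. Apply Lemma 2, average over $\mathcal W$ with Jensen's inequality, and use (S2). This shows that $y_j$ fails to be good with probability at most
$$Ce^{-r^\gamma/2}\le Ce^{-(\log N)^2/2}.$$
So all the $y_j$ are good with probability tending to $1$.

On that event, choose for each $j$ a cluster $\mathcal C_j$ of $\mathcal V\cap\mathcal W\cap B(y_j,r)$ of diameter at least $r/5$. Both $\mathcal C_j$ and $\mathcal C_{j+1}$ lie in $B(y_j,2r)$, so they are connected in $\mathcal V$ because $y_j$ is good. This proves (5).

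**Step 3: confinement.** Let
$$\Sigma=\{y\in\mathbb Z^3:N^{3\delta}\le\rho(y)<N^{3\delta}+1\}.$$
Then $|\Sigma|\le CN^3$. For large $N$ and all $y\in\Sigma$, we have $B(y,R)\subset T$ and $f=\beta$ on $B(y,R^{21})$.

Since $\rho$ is $1$-Lipschitz, a path from $0$ to $T^c$ visits some $y\in\Sigma$, and later reaches $\partial B(y,R)$. As $\beta^2>u_*$, Lemma 2 and (S1) give
$$\mathbb P^f[0\leftrightarrow T^c\text{ in }\mathcal V]\le CN^3e^{-R^\gamma/2}\le CN^3e^{-r^4/2}.\tag{6}$$

**Step 4: the endpoints.** Let $S=B(0,r)\cup B(x,r)$. Delete all trajectories that hit $S$, and let $\mathcal V^\circ$ be the vacant set of those that remain. Thus $\mathcal V^\circ\supset\mathcal V\cup S$.

Let $\mathbb Q$ be either $\mathbb P^f$ or $\mathbb P_u$. Under $\mathbb Q$, the number of deleted trajectories is independent of $\mathcal V^\circ$. By (I), it is Poisson with mean at most $\kappa^2|S|\le Cr^3$. When it is zero, $\mathcal V=\mathcal V^\circ$. So for every measurable set $\mathcal A$ of configurations,
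$$\mathbb Q[\mathcal V\in\mathcal A]\ge e^{-Cr^3}\,\mathbb Q[\mathcal V^\circ\in\mathcal A].\tag{7}$$

We use (7) twice. With $\mathbb Q=\mathbb P^f$, it shows that confinement survives the deletion. Indeed, by (6) and $r\ge(\log N)^2$,
$$\mathbb P^f[0\leftrightarrow T^c\text{ in }\mathcal V^\circ]\le CN^3e^{Cr^3-r^4/2}\to0 .$$
On the event in (5), the sites $0$ and $x$ are connected in $\mathcal V^\circ$. Hence the event
$$E=\{\text{the cluster of }0\text{ in }\mathcal V^\circ\text{ contains }x\text{ and is contained in }T\}$$
satisfies $\mathbb P^f[E]\to1$.

The event $E$ is determined by the traces of the individual trajectories on $S$, on $T$ and on the neighbours of $T$. So Lemma 1 applies to it. Using (7) with $\mathbb Q=\mathbb P_u$, and then Lemma 1, we get
$$\log\tau^{\rm tr}_u(x)\ge-Cr^3+\log\mathbb P_u[E]\ge-Cr^3-(1+o(1))\big(\mathcal E(f)+\log2\big).$$
Since $r^3=o(N/\log N)$, estimate (4) yields
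$$\liminf_{|x|\to\infty}\frac{\log|x|}{|x|}\log\tau_u^{\rm tr}(x)\ge-\frac\pi3J_\delta .$$
As $\delta\downarrow0$, $J_\delta\to(\sqrt u-\sqrt{u_*})^2$. This proves (a). $\square$

## 5. Proof of part (b)

Let $d\ge4$ and $x\ne0$. By symmetry, assume that the coordinates of $x$ are nonnegative. Let $\Gamma$ be the set of sites of a path from $0$ to $x$ with steps in $\{\mathbf e_1,\dots,\mathbf e_d\}$. Then $|\Gamma|\le C|x|$, and any two sites of $\Gamma$ are comparable in the coordinatewise order. We bound from below the probability that the cluster of $0$ is exactly $\Gamma$.

We first show that there is $p=p(d)>0$ such that
$$P_y[X_n\notin\Gamma\cup\{y\}\text{ for all }n\ge1]\ge p\qquad\text{for every }y\notin\Gamma.\tag{8}$$
A box of radius $k\ge1$ contains at most $Ck$ sites of $\Gamma\cup\{y\}$, and the Green function at distance $k$ is at most $Ck^{2-d}$. So a walk started at $\ell^\infty$-distance at least $m$ from $\Gamma\cup\{y\}$ hits this set with probability at most $C\sum_{j\ge0}(2^jm)^{3-d}$. Fix an integer $m=m(d)$ for which this is at most $1/2$.

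For $1\le i\le d$, consider the segment $\{y+k\mathbf e_i:1\le k\le3m\}$ and the box $B(y+3m\mathbf e_i,m)$. Sites in different segments are incomparable, and so are sites in different boxes. Thus $\Gamma$ meets at most one segment and at most one box, and for some $i$ it misses both. The walk follows that segment with probability $(2d)^{-3m}$, and then escapes with probability at least $1/2$. This proves (8).

For each site $y\notin\Gamma$ adjacent to $\Gamma$, let $A_y$ be the event that some trajectory visits $y$ and avoids $\Gamma$. By (8) and (I) with $K=\Gamma\cup\{y\}$, the number of such trajectories is Poisson with mean at least $up^2$.

The events $A_y$ are increasing, so Harris's inequality for Poisson processes [LP, Chapter 20] applies to them. They are jointly independent of the event that no trajectory hits $\Gamma$, which has probability at least $e^{-u|\Gamma|}$. When all these events occur, the cluster of $0$ is $\Gamma$. Therefore
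$$\tau_u^{\rm tr}(x)\ge e^{-u|\Gamma|}\big(1-e^{-up^2}\big)^{2d|\Gamma|}\ge e^{-C(u,d)|x|}.\qquad\square$$
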